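\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathrm{F}}
\newcommand{\cl}{\mathrm{C}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\title{Free and clamped eigenvalues of elastic bodies:\\
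orthogonal plane waves without Fourier zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the eigenvalues of an elastic body with a free boundary to those of the same body clamped along its boundary. For an isotropic material and any bounded Lipschitz domain in $\R^d$, $d\ge2$, the free eigenvalue of index $k+d(d+1)/2$ is strictly below the clamped eigenvalue of index $k$, for every $k$. In terms of counting functions, the lead that the rigid motions give the free problem at zero frequency is never lost, and this bound is optimal. The result covers the Stokes system with the traction condition. Its non-strict form holds for cubic crystals and for all anisotropic materials in the plane. The proofs use families of waves that are orthogonal on every domain at once, so no zeros of the Fourier transform of the domain are needed.
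\end{abstract}

{\small\tableofcontents}

\section{Introduction and main results}

\subsection{Fourier zeros and index shifts}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, and let $\mu_k$ and $\lambda_k$, $k\ge1$, be the Neumann and Dirichlet eigenvalues of its Laplacian. Friedlander \cite{Fr91} proved that $\mu_{k+1}\le\lambda_k$. Filonov \cite{Fi04} obtained the strict inequality by adjoining one plane wave to the first $k$ Dirichlet eigenfunctions.

To obtain a larger shift of the index, Benguria, Levitin, and Parnovski \cite[Remark 3.9]{BLP09} proposed adjoining more waves. The difficulty is in the cross terms. If $e_\xi(x):=\er^{\ir\xi\cdot x}$ and $|\xi|^2=|\xi'|^2=\Lambda$, then
\begin{equation}\label{eq:cross}
\int_\Omega\left(\nabla e_\xi\cdot\overline{\nabla e_{\xi'}}-\Lambda e_\xi\overline{e_{\xi'}}\right)\dd x
=-\tfrac12|\xi-\xi'|^2\,\widehat{\chi_\Omega}(\xi-\xi'),
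\qquad \widehat{\chi_\Omega}(\xi):=\int_\Omega e_\xi\dd x.
\end{equation}
So a second wave can be used only if $\widehat{\chi_\Omega}$ has a real zero within distance $2\sqrt\Lambda$ of the origin. Such zeros are hard to guarantee. Georgiev, G\'omez-Serrano, Levitin, Platt, and Polterovich \cite{GGLPP26} have shown that for $d\ge3$ the nearest zero can be arbitrarily distant, even among centrally symmetric convex bodies of a given volume. Larger shifts have been obtained by other methods under assumptions on the domain: $\mu_{k+d}\le\lambda_k$ if $\Omega$ is convex \cite{LW86}, and $\mu_{k+2}<\lambda_k$ if it is planar and simply connected \cite{Ro23,Ro26}.

The purpose of this paper is to carry out the programme of many waves for the equations of elasticity, with no assumption on the shape or topology of $\Omega$. Elastic waves have a polarisation, and it can be chosen so that the algebraic factor in front of $\widehat{\chi_\Omega}$ vanishes in every cross term.

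Let $\Sym_d$ be the space of real symmetric $d\times d$ matrices, with $X:Y=\tr(XY)$. This product and the dot product are extended bilinearly to complex arguments. An \emph{elasticity tensor} is a symmetric positive definite linear map $\C:\Sym_d\to\Sym_d$. For vector fields $u,v$ put
\[
\eps(u):=\tfrac12\left(\nabla u+(\nabla u)^{\mathsf T}\right),\qquad
\mathfrak a[u,v]:=\int_\Omega\C\eps(u):\overline{\eps(v)}\dd x.
\]
The \emph{free} and \emph{clamped} problems for $-\dv\C\eps(u)=\Lambda u$ are given by the form $\mathfrak a$ on
\[
V:=H^1(\Omega;\CC^d)\qquad\text{and}\qquad V_0:=H^1_0(\Omega;\CC^d),
\]
respectively. By Korn's inequality both spectra are discrete. We list them in nondecreasing order, with multiplicities, as $\Lambda^\fr_k$ and $\Lambda^\cl_k$, $k\ge1$, and set
\[
N^\cl(\Lambda):=\#\{k:\Lambda_k^\cl\le\Lambda\},\quad
N^\fr(\Lambda):=\#\{k:\Lambda_k^\fr\le\Lambda\},\quad
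N^\fr_<(\Lambda):=\#\{k:\Lambda_k^\fr<\Lambda\}.
\]
The kernel of the free problem consists of the infinitesimal rigid motions and has dimension
\[
r_d:=\frac{d(d+1)}2 .
\]

\subsection{Isotropic bodies and crystals}

A material is \emph{isotropic} if $\C X=2\mu X+\lambda(\tr X)I$, where $\mu>0$ and $d\lambda+2\mu>0$. We also admit the \emph{incompressible} isotropic material. In that case $\C X=2\mu X$, the spaces $V$ and $V_0$ are replaced by their divergence-free subspaces, and each operator acts in the $L^2$-closure of its form domain. This gives the Stokes system with the traction-free and the no-slip conditions.

\begin{theorem}\label{thm:iso}
Let the material be isotropic, compressible or not. For every bounded connected Lipschitz domain $\Omega\subset\R^d$, $d\ge2$,
\begin{equation}\label{eq:strict}
N^\fr_<(\Lambda)\ge N^\cl(\Lambda)+\frac{d(d+1)}2\qquad\text{for all }\Lambda>0.
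\end{equation}
In particular,
\[
\Lambda^\fr_{k+d(d+1)/2}<\Lambda^\cl_k\qquad\text{for all }k\ge1.
\]
\end{theorem}

The constant in \eqref{eq:strict} cannot be increased for any domain, since equality holds for small $\Lambda$. We do not claim that it remains optimal if only $\Lambda\ge\Lambda_1^\cl$ is considered. For $d=3$ and $k=1$, the theorem says that the lowest nonzero frequency of a free isotropic solid is below the fundamental frequency of the clamped one.

The closest earlier result for a system is due to Denis and ter Elst \cite{DtE22}. They prove a shift of one for the Stokes operator with the Neumann condition of the form $\int_\Omega|\nabla u|^2$. For the scalar operator $(-\Delta)^m$, Provenzano \cite{Pr19} obtained a shift of $m$, and Lotoreichik \cite{Lo23} improved this for $m=2$ and $d\ge3$. Two-term asymptotics of $N^\fr$ and $N^\cl$ for a fixed smooth isotropic body are studied in \cite{CFLV23}.

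Theorem~\ref{thm:iso} comes from a criterion which makes no reference to isotropy. Given affinely independent points $\eta_0,\dots,\eta_d\in\R^d$, attach to each edge of their simplex the plane wave
\begin{equation}\label{eq:waves}
u_{ij}(x):=(\eta_i-\eta_j)\,\er^{\ir(\eta_i+\eta_j)\cdot x},\qquad 0\le i<j\le d.
\end{equation}
There are $r_d$ such waves. We call the simplex \emph{resonant} for $\C$ if all of them satisfy $-\dv\C\eps(u)=u$.

\begin{theorem}\label{thm:simplex}
If $\C$ has a resonant simplex, then for every bounded connected Lipschitz domain $\Omega\subset\R^d$,
\begin{equation}\label{eq:weak}
N^\fr(\Lambda)\ge N^\cl(\Lambda)+r_d\qquad\text{for all }\Lambda>0.
\end{equation}
In particular, $\Lambda^\fr_{k+r_d}\le\Lambda^\cl_k$ for all $k\ge1$.
\end{theorem}

\begin{example}\label{ex:cubic}
Let $d=3$, and suppose that $\C X=2\mu X$ for all $X$ with zero diagonal. This holds for every cubic crystal in its crystallographic axes. Put $\omega:=\mu^{-1/2}$, and let the $\eta_i$ be the four points $\frac\omega2(\pm1,\pm1,\pm1)$ with an even number of minus signs. Up to constant factors, the waves \eqref{eq:waves} are
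\[
(0,1,\pm1)\,\er^{\pm\ir\omega x_1},\qquad
(\pm1,0,1)\,\er^{\pm\ir\omega x_2},\qquad
(1,\pm1,0)\,\er^{\pm\ir\omega x_3},
\]
with matching signs in each wave. Their strains have zero diagonal, so $-\dv\C\eps(u)=-\mu\Delta u=u$. Hence $\Lambda^\fr_{k+6}\le\Lambda^\cl_k$ for a cubic crystal of any shape.
\end{example}

\subsection{Two dimensions: arbitrary anisotropy}

In the plane no condition on the material is needed.

\begin{theorem}\label{thm:plane}
For every elasticity tensor in dimension two and every bounded connected Lipschitz domain $\Omega\subset\R^2$,
\[
N^\fr(\Lambda)\ge N^\cl(\Lambda)+3\qquad\text{for all }\Lambda>0.
\]
In particular, $\Lambda^\fr_{k+3}\le\Lambda^\cl_k$ for all $k\ge1$.
\end{theorem}

For a general tensor in dimension $d\ge3$ we obtain only a shift of $d$, see Remark~\ref{rem:d}. This leaves the following question.

\begin{problem}
Does \eqref{eq:weak} hold for every elasticity tensor when $d\ge3$?
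\end{problem}

We also do not settle the scalar conjecture, recalled in \cite{BLP09}, that $\mu_{k+d}\le\lambda_k$ without convexity. Remark~\ref{rem:limit} explains why the method does not reach it.

\subsection{Ideas of the proofs}

Call a finite-dimensional space $S$ of smooth fields $\R^d\to\CC^d$ \emph{$\Lambda$-neutral} if every $s\in S$ satisfies
\begin{align}
-\dv\C\eps(s)&=\Lambda s,\label{eq:pde}\\
\C\eps(s):\overline{\eps(s)}&=\Lambda|s|^2\label{eq:equi}
\end{align}
at every point of $\R^d$. In the incompressible case we also require $\dv s=0$. Condition \eqref{eq:equi} says that the time-averaged potential and kinetic energy densities agree. It holds for a single plane wave solution, and the issue is to keep it under superposition. A neutral space can be adjoined to the clamped eigenfunctions as in \cite{Fi04}, and it gives a shift of $\dim S$.

The strain of the wave $u_{ij}$ has amplitude $\eta_i\otimes\eta_i-\eta_j\otimes\eta_j$. Thus the displacement amplitudes are the edges of one simplex, and the strain amplitudes are the edges of another. Condition \eqref{eq:equi} for the individual waves says that the two simplices have proportional edge lengths. They are then similar, and this is \eqref{eq:equi} for all superpositions. For an isotropic material, a regular simplex of a suitable size centred at the origin is resonant. The freedom to rotate it gives the strict inequality.

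For a general planar material we prescribe the stress as a linear function of the displacement. The resulting three equations for two unknown functions always have three independent solutions. A topological argument provides a choice of the linear function for which these solutions span a neutral space.

\subsection{Organisation of the paper}

In \S\ref{sec:neutral} we deduce eigenvalue inequalities from the existence of neutral spaces. Theorems~\ref{thm:iso} and~\ref{thm:simplex} are proved in \S\ref{sec:simplex}, and Theorem~\ref{thm:plane} in \S\ref{sec:plane}.

\section{Neutral spaces and eigenvalue counting}\label{sec:neutral}

Throughout this section $\Lambda>0$ is fixed, and the incompressible case is included. Put
\[
q[u,v]:=\mathfrak a[u,v]-\Lambda\int_\Omega u\cdot\overline v\dd x,\qquad
K:=\{u\in V:\ q[u,v]=0\text{ for all }v\in V\}.
\]
Thus $K$ is the free eigenspace at $\Lambda$, possibly trivial. With $\xi\odot v:=\frac12(\xi\otimes v+v\otimes\xi)$, the symbol of $-\dv\C\eps$ is the symmetric matrix $L(\xi)$ defined by
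\[
L(\xi)v:=\bigl(\C(\xi\odot v)\bigr)\xi,\qquad\text{so that}\qquad
L(\xi)v\cdot w=\C(\xi\odot v):(\xi\odot w).
\]
It is positive definite for real $\xi\ne0$. Solutions of \eqref{eq:pde} in $\R^d$ are therefore real-analytic, and we identify them with their restrictions to $\Omega$.

\begin{lemma}\label{lem:uc}
We have $K\cap V_0=\{0\}$, and $S\cap V_0=\{0\}$ for every $\Lambda$-neutral space $S$.
\end{lemma}

\begin{proof}
Extend $u\in K\cap V_0$ by zero to a field in $H^1(\R^d;\CC^d)$. In the compressible case, testing against restrictions of fields from $H^1(\R^d;\CC^d)$ gives $(L(\xi)-\Lambda)\widehat u(\xi)=0$. The polynomial $\det(L(\xi)-\Lambda)$ is nonzero at the origin, hence almost everywhere, and so $u=0$.

In the incompressible case, test against the restriction of the divergence-free field with Fourier transform $g\widehat u$, where $g\in C_c^\infty(\R^d)$ is real. This gives
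\[
\int_{\R^d}(\mu|\xi|^2-\Lambda)\,g(\xi)\,|\widehat u(\xi)|^2\dd\xi=0
\]
for every such $g$, and again $u=0$.

Now let $s\in S\cap V_0$. Since $s$ is smooth and has zero trace, it vanishes on $\partial\Omega$. By \eqref{eq:equi}, so does $\eps(s)$. Green's formula and \eqref{eq:pde} give, with $\nu$ the outer unit normal,
\[
q[s,v]=\int_{\partial\Omega}\bigl(\C\eps(s)\bigr)\nu\cdot\overline v=0\qquad\text{for all }v\in V.
\]
Hence $s\in K\cap V_0=\{0\}$.
\end{proof}

The next proposition is the argument of \cite{Fi04}, with a neutral space in place of a single wave.

\begin{proposition}\label{prop:count}
\begin{enumerate}
\item[\textup{(i)}] If $S$ is $\Lambda$-neutral, then $N^\fr(\Lambda)\ge N^\cl(\Lambda)+\dim S$.
\item[\textup{(ii)}] If there is an infinite sequence $S_1,S_2,\dots$ of $\Lambda$-neutral spaces of dimension $r$ whose sum is direct, then $N^\fr_<(\Lambda)\ge N^\cl(\Lambda)+r$.
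\end{enumerate}
\end{proposition}

\begin{proof}
Let $E\subset V_0$ be the span of the clamped eigenfunctions with eigenvalues at most $\Lambda$. Take $w\in E$ and $s\in S$. Then $q[s,s]=0$ by \eqref{eq:equi}, and $q[s,w]=0$ by \eqref{eq:pde} and integration by parts. Therefore
\begin{equation}\label{eq:neg}
q[w+s,w+s]=q[w,w]\le0.
\end{equation}
By Lemma~\ref{lem:uc}, $\dim(E+S)=N^\cl(\Lambda)+\dim S$. The min-max principle gives (i).

For (ii), the finite-dimensional space $E+K$ meets at most $\dim(E+K)$ of the spaces $S_n$ nontrivially, because their sum is direct. Choose $S=S_n$ with $S\cap(E+K)=\{0\}$.

Suppose that $u=w+s\in E+S$ is $L^2$-orthogonal to all free eigenfunctions with eigenvalues below $\Lambda$. The eigenfunction expansion gives $q[u,u]\ge0$, with equality only if $u\in K$. By \eqref{eq:neg}, $u\in K$. Then $s=u-w\in E+K$, so $s=0$ and $u\in K\cap V_0=\{0\}$. Thus the projection onto the span of those eigenfunctions is injective on $E+S$, which proves (ii).
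\end{proof}

\begin{remark}\label{rem:d}
Every elasticity tensor has a $\Lambda$-neutral space of dimension $d$. Fix a unit vector $e$, and let $v_1,\dots,v_d$ be orthonormal eigenvectors of $L(e)$ with eigenvalues $\ell_1,\dots,\ell_d$. The fields
\[
s(x)=f(e\cdot x),\qquad f(t)=\sum_{j=1}^d c_jv_j\,\er^{\ir t\sqrt{\Lambda/\ell_j}},\qquad c_j\in\CC,
\]
solve \eqref{eq:pde}, and $\C\eps(s):\overline{\eps(s)}=L(e)f'\cdot\overline{f'}=\Lambda|f|^2$. Hence $\Lambda^\fr_{k+d}\le\Lambda^\cl_k$ for every compressible material.
\end{remark}

\begin{remark}\label{rem:limit}
Neutrality does not depend on $\Omega$. Applying Proposition~\ref{prop:count}(i) to a ball so small that $N^\fr(\Lambda)=r_d$, we see that no neutral space has dimension greater than $r_d$. The spaces constructed below are therefore as large as possible. For the scalar Laplacian the same reasoning limits the dimension to one, in agreement with \eqref{eq:cross}.
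\end{remark}

\section{The waves of a simplex: proofs of Theorems~\ref{thm:iso} and~\ref{thm:simplex}}\label{sec:simplex}

\begin{proposition}\label{prop:simplex}
Let $\eta_0,\dots,\eta_d\in\R^d$ be affinely independent, and suppose that all the waves \eqref{eq:waves} satisfy \eqref{eq:pde}. Then they span a $\Lambda$-neutral space of dimension $r_d$.
\end{proposition}

\begin{proof}
Write $\xi_{ij}:=\eta_i+\eta_j$, $v_{ij}:=\eta_i-\eta_j$, and $P_i:=\eta_i\otimes\eta_i$. By affine independence the $r_d$ frequencies $\xi_{ij}$, $i<j$, are distinct. So the waves are linearly independent.

Again by affine independence, there is an affine map $\R^d\to\Sym_d$ sending each $\eta_i$ to $P_i$. Let $J$ be its linear part. Then
\[
Jv_{ij}=P_i-P_j=\xi_{ij}\odot v_{ij},
\]
that is, $\eps(u_{ij})=\ir Ju_{ij}$. By linearity,
\begin{equation}\label{eq:J}
\eps(s)=\ir Js\qquad\text{for every $s$ in the span of the waves.}
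\end{equation}

Consider the real symmetric bilinear form $B(v,w):=\C Jv:Jw-\Lambda\,v\cdot w$ on $\R^d$. Equation \eqref{eq:pde} for $u_{ij}$ reads $L(\xi_{ij})v_{ij}=\Lambda v_{ij}$. Taking the dot product with $v_{ij}$ gives
\[
B(v_{ij},v_{ij})=0\qquad\text{for all }i<j.
\]
For $1\le i<j$ we have $v_{ij}=v_{0j}-v_{0i}$, and hence
\[
2B(v_{0i},v_{0j})=B(v_{0i},v_{0i})+B(v_{0j},v_{0j})-B(v_{ij},v_{ij})=0.
\]
Since $v_{01},\dots,v_{0d}$ is a basis of $\R^d$, the form $B$ vanishes identically. Now \eqref{eq:J} gives
\[
\C\eps(s):\overline{\eps(s)}-\Lambda|s|^2=B(s,\overline s)=0,
\]
which is \eqref{eq:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Multiply the vertices of the resonant simplex by $\sqrt\Lambda$. The waves of the new simplex satisfy \eqref{eq:pde}, since $L$ is homogeneous of degree two. Propositions~\ref{prop:simplex} and~\ref{prop:count}(i) give \eqref{eq:weak}. The eigenvalue inequality follows on taking $\Lambda=\Lambda_k^\cl$.
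\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\eta_0,\dots,\eta_d$ be the vertices of a regular simplex centred at the origin, with
\[
|\eta_i|^2=a:=\frac{d\,\Lambda}{2(d-1)\mu},\qquad
\eta_i\cdot\eta_j=-\frac ad\quad(i\ne j).
\]
Then, for $i<j$,
\[
\xi_{ij}\cdot v_{ij}=|\eta_i|^2-|\eta_j|^2=0,\qquad
|\xi_{ij}|^2=2a\left(1-\frac1d\right)=\frac\Lambda\mu .
\]
So each $u_{ij}$ is divergence-free, and
\[
-\dv\C\eps(u_{ij})=-\mu\Delta u_{ij}=\Lambda u_{ij}.
\]
By Proposition~\ref{prop:simplex}, these waves span a $\Lambda$-neutral space of dimension $r_d$. This is so in the incompressible case as well, because the space consists of divergence-free fields.

The same applies after any rotation $R\in SO(d)$ of the simplex. As $d\ge2$ and $\xi_{ij}\ne0$, the rotations for which some $R\xi_{ij}$ lies in a given finite set have Haar measure zero. We can therefore choose, one at a time, infinitely many rotations whose sets of frequencies are pairwise disjoint. The sum of the corresponding neutral spaces is direct, and Proposition~\ref{prop:count}(ii) gives \eqref{eq:strict}. Taking $\Lambda=\Lambda_k^\cl$ completes the proof.
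\end{proof}

\begin{remark}
The non-strict inequality \eqref{eq:weak} persists if $\mu$ is constant and $\lambda=\lambda(x)$ is any bounded measurable function with $\operatorname{ess\,inf}(d\lambda+2\mu)>0$. Indeed, for divergence-free $s$ the quantity $q[s,v]$ does not involve $\lambda$. So \eqref{eq:neg} still holds for the space $S$ just constructed, and the relation $S\cap V_0=\{0\}$ is unaffected.
\end{remark}

\section{Anisotropic materials in the plane: proof of Theorem~\ref{thm:plane}}\label{sec:plane}

\subsection{Plan of the proof}

Let $d=2$. We look for a neutral space as the set of solutions of a first-order system like \eqref{eq:J}. The first lemma chooses its coefficients, and the second shows that it has enough solutions. Below, $e_1,e_2$ is the standard basis of $\R^2$.

\begin{lemma}\label{lem:stress}
For every elasticity tensor $\C$ there are $\sigma_1,\sigma_2\in\Sym_2$ such that
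\begin{equation}\label{eq:sigma}
\sigma_j:\C^{-1}\sigma_k=\delta_{jk}\qquad\text{and}\qquad\sigma_1e_2=\sigma_2e_1.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:three}
For any complex symmetric $2\times2$ matrices $X_1,X_2$, the system
\begin{equation}\label{eq:system}
\eps(u)=u_1X_1+u_2X_2
\end{equation}
has three linearly independent smooth solutions $u=(u_1,u_2)$ in $\R^2$.
\end{lemma}

Lemma~\ref{lem:three} is a form of the known fact that a torsion-free connection in the plane with constant Christoffel symbols is projectively flat, see for example \cite[Lemma 1.1]{GPV18}. We give a direct proof below.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Take $\sigma_1,\sigma_2$ from Lemma~\ref{lem:stress}. By Lemma~\ref{lem:three} there is a three-dimensional space $S$ of solutions of
\begin{equation}\label{eq:stress}
\C\eps(u)=\ir\sqrt\Lambda\,(u_1\sigma_1+u_2\sigma_2).
\end{equation}
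For $u\in S$, the first condition in \eqref{eq:sigma} gives
\[
\C\eps(u):\overline{\eps(u)}=\Lambda\sum_{j,k}u_j\overline{u_k}\;\sigma_j:\C^{-1}\sigma_k=\Lambda|u|^2 .
\]
The second condition says that $T_{ljk}:=(\sigma_k)_{lj}$ is symmetric in $j$ and $k$, and hence in all three indices. Using \eqref{eq:stress} twice,
\[
\bigl(\dv\C\eps(u)\bigr)_l
=\ir\sqrt\Lambda\sum_{j,k}T_{ljk}\,\partial_ju_k
=\ir\sqrt\Lambda\;\sigma_l:\eps(u)
=-\Lambda\sum_k u_k\,\sigma_l:\C^{-1}\sigma_k
=-\Lambda u_l .
\]
Thus $S$ is $\Lambda$-neutral, and Proposition~\ref{prop:count}(i) applies.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:stress} and~\ref{lem:three}}

\begin{proof}[Proof of Lemma~\ref{lem:stress}]
Let $\mathcal M$ be the set of pairs $\sigma=(\sigma_1,\sigma_2)$ satisfying the first condition in \eqref{eq:sigma}. These are the orthonormal pairs in a three-dimensional Euclidean space, so $\mathcal M$ is homeomorphic to $SO(3)$. In particular it is a connected manifold with finite fundamental group. The continuous map
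\[
F:\mathcal M\to\R^2\cong\CC,\qquad F(\sigma):=\sigma_1e_2-\sigma_2e_1,
\]
satisfies $F(-\sigma)=-F(\sigma)$.

Suppose that $F$ has no zero. Every homomorphism from a finite group to $\mathbb Z$ is trivial, so $F/|F|=\er^{\ir\varphi}$ for some continuous $\varphi:\mathcal M\to\R$. The continuous function $\varphi(-\sigma)-\varphi(\sigma)$ takes values in $\pi+2\pi\mathbb Z$, so it is a nonzero constant. But it changes sign when $\sigma$ is replaced by $-\sigma$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
We introduce the rotation $\theta:=\frac12(\partial_1u_2-\partial_2u_1)$ as a third unknown, and look for constant $3\times3$ matrices $M_1,M_2$ such that $U:=(u_1,u_2,\theta)^{\mathsf T}$ solves $\partial_jU=M_jU$.

Let $p_1,p_2,p_3$ be the coordinate row vectors in $\CC^3$, and put
\[
b_{jk}:=(X_1)_{jk}\,p_1+(X_2)_{jk}\,p_2 .
\]
Then \eqref{eq:system} reads $\eps(u)_{jk}=b_{jk}U$. Accordingly, define the first two rows of $M_1$ and $M_2$ by
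\begin{equation}\label{eq:rows}
p_1M_1=b_{11},\qquad p_2M_1=b_{12}+p_3,\qquad
p_1M_2=b_{12}-p_3,\qquad p_2M_2=b_{22}.
\end{equation}
The products $b_{jk}M_l$ involve only these rows, so we may define the third rows by
\[
p_3M_1:=b_{12}M_1-b_{11}M_2,\qquad p_3M_2:=b_{22}M_1-b_{12}M_2 .
\]

We claim that $G:=M_1M_2-M_2M_1$ is zero. The definitions give
\[
p_1G=b_{11}M_2-(b_{12}-p_3)M_1=0,\qquad
p_2G=(b_{12}+p_3)M_2-b_{22}M_1=0 .
\]
Hence $G=fc$, where $f:=(0,0,1)^{\mathsf T}$ and $c$ is a row vector. By cyclicity of the trace, $\tr G=\tr(GM_1)=\tr(GM_2)=0$. That is,
\[
cf=cM_1f=cM_2f=0 .
\]
By \eqref{eq:rows}, the first two components of $M_1f$ are $(0,1)$, and those of $M_2f$ are $(-1,0)$. So $f$, $M_1f$, $M_2f$ is a basis of $\CC^3$, and $c=0$, as claimed.

Since $M_1$ and $M_2$ commute, $U(x):=\exp(x_1M_1+x_2M_2)U_0$ solves $\partial_jU=M_jU$ for every $U_0\in\CC^3$. By \eqref{eq:rows}, its first two components $u_1,u_2$ satisfy \eqref{eq:system}, and its third component is $\frac12(\partial_1u_2-\partial_2u_1)$. Thus $u$ determines $U_0$, and we obtain three independent solutions.
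\end{proof}

\begin{thebibliography}{GGLPP26}
\small

\bibitem[BLP09]{BLP09}
R.~Benguria, M.~Levitin, and L.~Parnovski,
\emph{Fourier transform, null variety, and Laplacian's eigenvalues}.
J. Funct. Anal. \textbf{257} (2009), 2088--2123.

\bibitem[CFLV23]{CFLV23}
M.~Capoferri, L.~Friedlander, M.~Levitin, and D.~Vassiliev,
\emph{Two-term spectral asymptotics in linear elasticity}.
J. Geom. Anal. \textbf{33} (2023). arXiv:2207.13636.

\bibitem[DtE22]{DtE22}
C.~Denis and A.~F.~M. ter Elst,
\emph{A Friedlander type estimate for Stokes operators}.
arXiv:2203.12070.

\bibitem[Fi04]{Fi04}
N.~Filonov,
\emph{On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator}.
Algebra i Analiz \textbf{16}:2 (2004), 172--176.

\bibitem[Fr91]{Fr91}
L.~Friedlander,
\emph{Some inequalities between Dirichlet and Neumann eigenvalues}.
Arch. Rational Mech. Anal. \textbf{116} (1991), 153--160.

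\bibitem[GGLPP26]{GGLPP26}
B.~Georgiev, J.~G\'omez-Serrano, M.~Levitin, D.~Platt, and I.~Polterovich,
\emph{An isoperimetric problem for Fourier zeros of centrally symmetric convex bodies}.
arXiv:2609.10517.

\bibitem[GPV18]{GPV18}
P.~B. Gilkey, J.~H. Park, and X.~Valle-Regueiro,
\emph{Affine Killing complete and geodesically complete homogeneous affine surfaces}.
arXiv:1811.05197.

\bibitem[LW86]{LW86}
H.~A. Levine and H.~F. Weinberger,
\emph{Inequalities between Dirichlet and Neumann eigenvalues}.
Arch. Rational Mech. Anal. \textbf{94} (1986), 193--208.

\bibitem[Lo23]{Lo23}
V.~Lotoreichik,
\emph{Improved inequalities between Dirichlet and Neumann eigenvalues of the biharmonic operator}.
arXiv:2305.18075.

\bibitem[Pr19]{Pr19}
L.~Provenzano,
\emph{Inequalities between Dirichlet and Neumann eigenvalues of the polyharmonic operators}.
Proc. Amer. Math. Soc. \textbf{147} (2019). arXiv:1910.06622.

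\bibitem[Ro23]{Ro23}
J.~Rohleder,
\emph{Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains}.
arXiv:2306.12922.

\bibitem[Ro26]{Ro26}
J.~Rohleder,
\emph{A strict Neumann--Dirichlet eigenvalue inequality on planar domains}.
arXiv:2611.31134.

\end{thebibliography}
\end{document}
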